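\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{THE MAP BETWEEN RANDALL-SUNDRUM AND HOLOGRAPHIC BRANEWORLDS WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The map between the Randall-Sundrum and holographic braneworlds is extended from FRW cosmologies to inhomogeneous and anisotropic branes in the full nonlinear theory. If the fields are weak and analytic over a distance $L$ larger than the AdS radius $\ell$, the map exists in both directions and is a convergent covariant series in $\ell^2$. The threshold $L=\ell$ is sharp. At arbitrary density the map is shown to exist near every analytic, spatially flat FRW solution that is free of caustics.
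\end{abstract}

\section{Introduction}

In a braneworld, matter lives on a four-dimensional hypersurface and gravity alone feels the fifth dimension. An asymptotically AdS$_5$ bulk offers two places for this hypersurface. The brane of the second Randall-Sundrum (RSII) model \cite{randall} lies in the interior. The holographic brane lies on the conformal boundary, where four-dimensional gravity couples to matter and to a CFT. When both are slices of one Fefferman-Graham foliation, the bulk maps each onto the other.

For FRW branes this map is known in closed form. Starting from the bulk metric of Apostolopoulos, Siopsis and Tetradis \cite{ast}, it was found by Brax and Peschanski \cite{brax} for the flat two-sided model and by Bili\'c \cite{bilic} in general. The construction depends on the bulk being Schwarzschild-AdS. The radial dependence is also explicit for a conformally flat bulk \cite{ss}. In both cases the bulk carries no gravitational waves.

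For general branes the relation has been studied to finite order in a low-energy expansion \cite{hss,kanno,figueras}. Kichenassamy \cite{kich} proved that the Fefferman-Graham series of analytic boundary data converges near the boundary, and its radius of convergence has been examined for black holes \cite{serantes}. That theorem leads from the boundary to a brane placed sufficiently close to it. It does not say how close, nor whether a given RSII brane is connected to a conformal boundary at all.

Here we construct the map in both directions with no symmetry assumption, prove that its low-energy expansion converges, and find the sharp length scale on which the data must be analytic (Theorem~\ref{th1} and Proposition~\ref{pr2}). We then show that the FRW map survives nonlinear inhomogeneous perturbations at any density (Theorem~\ref{th2}). To our knowledge these results are new. As in Ref.~\cite{bilic}, no condition is imposed deep in the bulk, so the dark radiation is free.

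\section{Randall-Sundrum and holographic branes}

We use the mostly plus signature and the line element
\begin{equation}
ds_{(5)}^2=\frac{\ell^2}{z^2}\left(dz^2+g_{\mu\nu}(z,x)dx^\mu dx^\nu\right).
\label{metric}
\end{equation}
A prime denotes $\partial_z$. Traces and products are formed with the metric of the slice in question. For a symmetric tensor $A$ we set
\begin{equation}
e(A)=(\tr A)^2-\tr A^2,\qquad
Q(A)=A^2-\tfrac12A\tr A+\tfrac1{12}e(A)\,g ,
\end{equation}
and $Q(A,B)$ is the symmetric bilinear form with $Q(A,A)=Q(A)$. The Schouten tensor is $P[g]=\frac12({\rm Ric}-\frac16Rg)$, and $\delta P(A)$ is its first variation in the direction $A$.

Let $W=-\frac12g^{-1}g'$ and $w=\tr W$. The extrinsic curvature of a slice is $(1+zW)/\ell$. The bulk Einstein equations are $W'-3W/z=-{\rm Ric}+w/z+wW$ together with the constraints
\begin{equation}
\cC\equiv R-\frac{6w}{z}-e(W)=0,\qquad
\cC_\mu\equiv\nabla_\nu W^\nu{}_\mu-\partial_\mu w=0 .
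\label{constr}
\end{equation}
We use $\cC=0$ to eliminate the term $w/z$. This gives $W'-3W/z=-2P+wW-\frac16e(W)$ or, equivalently,
\begin{equation}
g''-\frac3z\,g'=F,\qquad F\equiv4P[g]+Q(g').
\label{flow}
\end{equation}
The variation formulas
\[
R'=2\tr({\rm Ric}\,W)-2\nabla^\mu\cC_\mu,\qquad
(\nabla_\nu A^\nu{}_\mu)'=\nabla_\nu (A^\nu{}_\mu)'-A^\nu{}_\mu\partial_\nu w+A^{\nu\lambda}\nabla_\mu W_{\nu\lambda}
\]
and the Bianchi identity show that every solution of (\ref{flow}) obeys $\cC_\mu'=(3/z+w)\cC_\mu$ and $\cC'=(2/z+w)\cC-2\nabla^\mu\cC_\mu$. Since $(\sqrt{-g})'=-w\sqrt{-g}$,
\begin{equation}
\left(z^{-3}\sqrt{-g}\,\cC_\mu\right)'=0,\qquad
\left(z^{-2}\sqrt{-g}\,\cC\right)'=-2z^{-2}\sqrt{-g}\,\nabla^\mu\cC_\mu .
\label{cons}
\end{equation}
We call a solution of (\ref{flow}) \emph{regular} on an interval of $z$ if it is holomorphic in $x$ on a fixed complex ball about the point considered, with $g$, $g^{-1}$ and $g'$ uniformly bounded. Unless stated otherwise, the interval is $0<z\le\ell$.

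We place the RSII brane at $z=\ell$. Another position amounts to a constant rescaling of $z$ and $g$. The tension is $\sigma_0=3/(4\pi\GN\ell^2)$ and $\GN=2G_5/(\gamma\ell)$, where $\gamma=1$ or $2$ counts the sides. For the induced metric $h$ and the matter tensor $T$, the junction condition reads
\begin{equation}
g(\ell)=h,\qquad g'(\ell)=-2\ell\,\Sigma,\qquad
\Sigma\equiv4\pi\GN\left(T-\tfrac13h\tr T\right).
\label{junction}
\end{equation}
The constraints (\ref{constr}) at $z=\ell$ become
\begin{equation}
\nabla^\mu T_{\mu\nu}=0,\qquad R[h]+8\pi\GN\tr T=\ell^2e(\Sigma).
\label{rs}
\end{equation}
The traceless part of the Einstein equations on the brane only defines the projected bulk Weyl tensor \cite{sms}. Hence, by an \emph{RSII brane} we mean a pair $(h,T)$ satisfying (\ref{rs}).

Next consider the boundary. For a regular solution, (\ref{flow}) integrates to
\[
g'(z)=z^3\left(\frac{g'(\ell)}{\ell^3}-\int_z^\ell\frac{F\,ds}{s^3}\right).
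\]
We use this formula three times, shrinking the ball slightly each time so that Cauchy's estimates control the $x$ derivatives. Since $F$ is bounded, $g=g_0+O(z^2)$ and $g'=O(z)$. Then $F=4P_0+O(z^2)$ with $P_0=P[g_0]$, so $g'=-2zP_0+O(z^3\ln z)$. Then $F=4P_0+4z^2b+O(z^4\ln z)$ with $b=Q(P_0)-\delta P(P_0)$. Thus every regular solution has the Fefferman-Graham form
\begin{equation}
g=g_0-z^2P_0+z^4\left(g_4+b\ln\frac z\ell\right)+O(z^6\ln z),
\label{fg}
\end{equation}
which may be differentiated once in $z$. The coefficient $g_4$ is given by
\begin{equation}
4g_4+b=\frac{2}{\ell^2}(P_0-\Sigma)-\int_0^\ell\left(F-4P_0-4z^2b\right)\frac{dz}{z^3}.
\label{g4}
\end{equation}

The holographic brane obeys $G_{\mu\nu}[g_0]=8\pi\GN(\gamma\langle T^{\rm CFT}_{\mu\nu}\rangle+T_{0\mu\nu})$. With $J=\tr P_0$, the renormalized stress tensor \cite{haro} is given by
\[
8\pi\GN\gamma\langle T^{\rm CFT}\rangle=\ell^2\left(4g_4-2P_0^2+JP_0-\tfrac12e(P_0)g_0\right),
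\qquad \tr g_4=\tfrac14\tr P_0^2 .
\]
This is the scheme of Ref.~\cite{bilic}, with the scale of the logarithm fixed at $\ell$. After a trace reversal the boundary Einstein equations take the form
\begin{equation}
\Sigma_0=P_0-2\ell^2g_4+\ell^2Q(P_0),\qquad
\Sigma_0\equiv4\pi\GN\left(T_0-\tfrac13g_0\tr T_0\right).
\label{sigma0}
\end{equation}
We use (\ref{sigma0}) to trade $g_4$ for $T_0$ in any regular solution. Conservation and the trace anomaly require
\begin{equation}
\nabla^\mu T_{0\mu\nu}=0,\qquad R[g_0]+8\pi\GN\tr T_0=\ell^2e(P_0),
\label{hol}
\end{equation}
the second equation being equivalent to $\tr g_4=\frac14\tr P_0^2$. By a \emph{holographic brane} we mean a pair $(g_0,T_0)$ satisfying (\ref{hol}).

\begin{proposition}\label{pr1}
For a regular solution of (\ref{flow}) the following are equivalent: the metric (\ref{metric}) solves the Einstein equations; $(h,T)$ is an RSII brane; $(g_0,T_0)$ is a holographic brane.
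\end{proposition}

\begin{proof}
The first two statements are equivalent by (\ref{cons}). From (\ref{fg}) and (\ref{sigma0}),
\[
W=zP_0+z^3\left[\frac{\Sigma_0-P_0}{\ell^2}+\frac12JP_0-\frac1{12}e(P_0)-\left(\frac12+2\ln\frac z\ell\right)b\right]+O(z^5\ln z).
\]
The term $-z^2P_0$ in $g$ adds $z^2(2\tr P_0^2+J^2)$ to $R$. It also adds $z^3(\frac14\partial_\mu\tr P_0^2-\frac12P_0{}^\nu{}_\mu\partial_\nu J)$ to the divergence of $z(P_0-J)$. Using $\nabla_\nu P_0{}^\nu{}_\mu=\partial_\mu J$ we find, apart from terms in $b$,
\[
\frac{\cC_\mu}{z^3}\to\frac{4\pi\GN}{\ell^2}\nabla^\nu T_{0\nu\mu},\qquad
\frac{\cC}{z^2}\to\frac{R[g_0]+8\pi\GN\tr T_0}{\ell^2}-e(P_0)
\]
as $z\to0$. The terms in $b$ share the unbounded factor $\frac12+2\ln(z/\ell)$. By (\ref{cons}) they must therefore vanish in the first limit, and also in the second whenever $\cC_\mu\equiv0$. Applying (\ref{cons}) once more, $\cC_\mu\equiv0$ is equivalent to the first equation in (\ref{hol}), and then $\cC\equiv0$ is equivalent to the second.
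\end{proof}

\section{Holographic map}

We say that two branes are \emph{images} of each other if they are the two ends of one regular solution:
\[
\xymatrix{
(h,T)\ar@{<->}[rrr]^{\rm holographic\ map}\ar@{<->}[d]_{(\ref{junction})} &&& (g_0,T_0)\ar@{<->}[d]^{(\ref{sigma0})}\\
(g,g')_{z=\ell}\ar@{<->}[rrr]_{(\ref{flow})} &&& (g_0,g_4)
}
\]
Here the bulk is continued through the brane, which is the branch $\mathcal E_0=+1$ of Ref.~\cite{bilic}. The mirror branch $\mathcal E_0=-1$ reverses the extrinsic curvature. It is obtained by the replacement $\Sigma\to-\Sigma-2h/\ell^2$, which preserves (\ref{rs}).

Equations (\ref{flow}), (\ref{g4}) and (\ref{sigma0}) give two exact relations,
\begin{align}
g_0&=h+\frac{\ell^2}{2}\Sigma+\frac14\int_0^\ell F\,z\,dz,\label{exact1}\\
\Sigma_0&=\Sigma+\frac{\ell^2}{2}\left[b+2Q(P_0)+\int_0^\ell\left(F-4P_0-4z^2b\right)\frac{dz}{z^3}\right].\label{exact2}
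\end{align}
It remains to show that the solution exists across the whole slab. Let $B_L$ be the ball $|x|^2\equiv\sum|x^\mu|^2<L^2$ in $\mathbb C^4$, let $\eta$ be the Minkowski metric, and put $\|(A,B)\|_r=\sup_{B_r}(|A|+L^2|B|)$.

\begin{theorem}\label{th1}
Let $0<\ell_1<L$ and $0<r<L-\ell_1$. There are constants $\delta>0$ and $C$, depending only on $\ell_1/L$ and $r/L$, with the following property for all $0<\ell<\ell_1$. Every RSII brane that is holomorphic in $B_L$, with $\|(h-\eta,\Sigma)\|_L\le\delta$, has exactly one holographic image. The image is holomorphic in $B_r$ and equals
\begin{equation}
(g_0,\Sigma_0)=(h,\Sigma)+\sum_{k\ge1}\ell^{2k}\,\Phi_k(h,\Sigma),\qquad
\|\Phi_k\|_r\le C\delta\,\ell_1^{-2k}.
\label{series}
\end{equation}
The $\Phi_k$ are universal polynomials in $\Sigma$, the curvature of $h$ and their covariant derivatives. With $P=P[h]$, the first terms are
\begin{align}
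g_0&=h+\frac{\ell^2}{2}(\Sigma+P)+O(\ell^4),\label{first1}\\
\Sigma_0&=\Sigma+\frac{\ell^2}{2}\left[Q(\Sigma)+2Q(P,\Sigma)-\delta P(\Sigma)\right]+O(\ell^4).\label{first2}
\end{align}
Existence, uniqueness and a series of the form (\ref{series}) also hold with the roles of the two branes interchanged.
\end{theorem}

The proof is a contraction in a weighted norm, a method due to Nagumo and Walter \cite{walter}. To reach the sharp condition $L>\ell$ we sum the principal part exactly and treat only the nonlinear terms as a perturbation.

Set $L=1$, $z=\ell u$ and $\varepsilon=\ell^2$. Equation (\ref{flow}) becomes
\begin{equation}
\mathcal Lg\equiv g_{uu}-\frac3u\,g_u=4\varepsilon P[g]+Q(g_u)=\varepsilon M(g-\eta)+N[g],
\label{flowu}
\end{equation}
where $M=4\delta P$ is evaluated at $\eta$. The remainder $N$ consists of terms linear in $\partial^2g$, with coefficients that vanish at $g=\eta$, and terms quadratic in $\partial g$ and $g_u$. Here $\partial$ denotes $x$ derivatives. We allow $\varepsilon$ to be complex, with $|\varepsilon|\le\ell_1^2$.

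Choose $\ell_1<\lambda_0<\lambda_1<\lambda<r_1<1$ with $r_1-\lambda>r$. When starting from the RSII brane put $u_0=1$ and $\omega=1$. When starting from the boundary put $u_0=0$ and $\omega=u^3$. We work in the region $0<u\le1$,
\[
d\equiv r_1-\lambda|u-u_0|-|x|>0,
\]
with functions that are continuous in $u$ and holomorphic in $x$. The norms are
\[
\|f\|_X=\sup\frac{d^{1/2}|f|}{\omega},\qquad
\|\chi\|_Y=\sup\frac{|\chi|+|\partial\chi|+|\chi_u|+d^{1/2}|\partial^2\chi|}{\omega}.
\]

\begin{lemma}\label{lem}
The equation $\mathcal L\chi-\varepsilon M\chi=f$ has a solution $\chi=Sf$, holomorphic in $\varepsilon$, such that $\chi/\omega$ and $\chi_u/\omega$ vanish at $u_0$ and $\|Sf\|_Y\le C\|f\|_X$.
\end{lemma}

\begin{proof}
The operator
\[
If(u)=\int_{u_0}^u\frac{u^4-s^4}{4s^3}\,f(s)\,ds
\]
satisfies $\mathcal LIf=f$. Put $\tau=|u-s|$. In both cases the kernel and its $u$ derivative, multiplied by $\omega(s)/\omega(u)$, are bounded by $\tau$ and $1$, respectively. The corresponding bounds for $I^{k+1}$ are therefore $\tau^{2k+1}/(2k+1)!$ and $\tau^{2k}/(2k)!$. We define $S=\sum_{k\ge0}\varepsilon^kI^{k+1}M^k$.

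To estimate $M^k$, note that $M\chi=-\Box\chi+\partial_{(\mu}v_{\nu)}+\varphi\,\eta$ for some $v$ and $\varphi$. The operator $M$ annihilates the pure gauge term $\partial_{(\mu}v_{\nu)}$ and sends $\varphi\,\eta$ to the pure gauge term $-2\partial_\mu\partial_\nu\varphi$. Hence $M^2(M+\Box)=0$, and
\[
M^k=(-\Box)^{k-2}M^2\qquad(k\ge2).
\]
By Pizzetti's formula \cite{ch}, the average of $f(x+\zeta(iy^0,y^1,y^2,y^3))$ over the real unit sphere $|y|=1$ is $\sum_m\zeta^{2m}\Box^mf(x)/(4^mm!(m+1)!)$. We apply Cauchy's estimate in $\zeta$ and use $4^mm!(m+1)!\le(2m+2)!$ to obtain
\[
|\Box^mf(x)|\le(2m+2)!\,\varrho^{-2m}\sup_{|x'-x|\le\varrho}|f(x')| .
\]
Take $\varrho=\lambda_0\tau$ for $\Box^{k-2}$, and use the ordinary Cauchy estimate with radius $(\lambda_1-\lambda_0)\tau$ for $M^2$, or for $M$ if $k=1$. For all $k$ this gives
\[
|M^kf(x)|\le C\,(2k)!\,(\lambda_0\tau)^{-2k}\sup_{|x'-x|\le\lambda_1\tau}|f(x')| .
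\]
On this ball $d(s,x')\ge d+c\tau$, where $d=d(u,x)$ and $c=\lambda-\lambda_1$. Cauchy's estimate then gives $|\partial^jf(s,x')|\le C\omega(s)\|f\|_X(d+c\tau)^{-1/2-j}$ for $j\le2$. The sum over $k$ is dominated by the convergent series $\sum(\ell_1/\lambda_0)^{2k}$, so
\[
\frac{|\partial^jSf|}{\omega}\le C\|f\|_X\int_0^{|u-u_0|}\frac{\tau\,d\tau}{(d+c\tau)^{1/2+j}},\qquad
\frac{|(Sf)_u|}{\omega}\le C\|f\|_X\int_0^{|u-u_0|}\frac{d\tau}{(d+c\tau)^{1/2}} .
\]
The integral with $j=2$ is at most $Cd^{-1/2}$. The others are bounded and tend to zero as $u\to u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Existence.} Starting from the RSII brane or from the boundary we take, respectively,
\begin{align*}
g_*&=h+\tfrac12\varepsilon(1-u^4)\Sigma,\\
g_*&=g_0-\varepsilon u^2P_0+\tfrac12\varepsilon u^4\left[P_0-\Sigma_0+\varepsilon Q(P_0)+2\varepsilon b\ln u\right].
\end{align*}
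On $B_{r_1}$ the tensors $g_*-\eta$, $\partial g_*$, $\partial^2g_*$ and $\partial_ug_*$ are $O(\delta)$. The error $f_*=4\varepsilon P[g_*]+Q(\partial_ug_*)-\mathcal Lg_*$ is $O(\delta)$ in the first case. In the second it is $O(\delta u^4(1+|\ln u|))$, by the definition of $b$. In both cases $\|f_*\|_X\le C\delta$.

With $g=g_*+\chi$, equation (\ref{flowu}) follows from
\begin{equation}
\chi=S\left(f_*+N[g_*+\chi]-N[g_*]\right).
\label{fix}
\end{equation}
Since $\omega\le1$, the structure of $N$ gives
\[
\|N[g_*+\chi_1]-N[g_*+\chi_2]\|_X\le C\left(\delta+\|\chi_1\|_Y+\|\chi_2\|_Y\right)\|\chi_1-\chi_2\|_Y .
\]
For small $\delta$, Lemma~\ref{lem} makes (\ref{fix}) a contraction on a ball of radius $O(\delta)$ in $Y$. Its fixed point yields a solution that is regular on $B_{r_1-\lambda}$ and has the prescribed data. In the second case this is because $\chi=o(u^4)$, so that $g_4$ is unchanged. The solution depends holomorphically on $\varepsilon$ and on the data, and is real when they are real. The constraints have not been used so far. If they hold on the initial brane, Proposition~\ref{pr1} shows that the other end is a brane as well.

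\emph{Uniqueness.} Consider two regular solutions, not necessarily small, that share $(g,g')$ on a slice $u_0>0$ or share $(g_0,g_4)$ at $u_0=0$. Use the norms above near $u_0$, with $r_1$ smaller than the radii of their balls and $\lambda$ now large. Their difference $\chi$ has finite norm, by (\ref{fg}) if $u_0=0$. It satisfies $\chi=If$ with $\|f\|_X\le C\|\chi\|_Y$. The last two integrals in the proof of the lemma, with $c=\lambda$ and $|u-u_0|\le r_1/\lambda$, give $\|If\|_Y\le C\lambda^{-1}\|f\|_X$. The constants do not depend on $\lambda$, so $\chi=0$ near $(u_0,0)$. By holomorphy $\chi=0$ on the whole ball for $u$ near $u_0$. The set of slices on which the two solutions agree to first order is thus open and closed, and they coincide.

\emph{The series.} The estimates leading to (\ref{fg}) hold for (\ref{flowu}) uniformly in $\varepsilon$, with constants $O(\delta)$. The other end of the solution is therefore holomorphic in $\varepsilon$. There is no pole at $\varepsilon=0$ in $\Sigma=-g_u(1)/2\varepsilon$ or in (\ref{exact2}), because there $g$ is independent of $u$ and both sides of (\ref{flowu}) vanish. The fields at the other end differ from $(\eta,0)$ by $O(\delta)$ on $B_r$ for $|\varepsilon|=\ell_1^2$, and Cauchy's estimate in $\varepsilon$ gives (\ref{series}).

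The coefficients follow by iterating
\[
g=g_*+I\left(4\varepsilon P[g]+Q(g_u)-\mathcal Lg_*\right).
\]
Each pass fixes one more order in $\varepsilon$, is covariant, and requires only integrals of $u^m(\ln u)^j$. From the RSII side, with $D=\Sigma-P$, the first pass gives
\[
g=h+\varepsilon\left[(1-u^2)P+\tfrac12(1-u^4)D\right]+O(\varepsilon^2).
\]
At $u=0$ this is (\ref{first1}). It also gives
\[
F-4P_0-4z^2b=4\varepsilon\left[-\tfrac12u^4\delta P(D)+2u^4Q(P,D)+u^6Q(D)\right]+O(\varepsilon^2),
\]
and substitution in (\ref{exact2}) yields (\ref{first2}).
\end{proof}

By covariance and uniqueness the local images agree on overlaps. A brane that meets the hypothesis around each of its points thus has a global image. Moreover, any real-analytic pair $(h,\Sigma)$ meets the smallness condition at a given point once we choose coordinates with $h=\eta$ there and take $L$ small. The series (\ref{series}) therefore has a nonzero radius of convergence for all analytic data.

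\section{The threshold $L=\ell$}

The condition $L>\ell$ cannot be relaxed. To see this we use the exact waves \cite{chamblin,emparan}
\[
g=\eta+\psi(z,x^1,x^2)\,dv^2,\qquad v=x^0-x^3 .
\]
For these $Q(g')=0$, the constraints hold identically, and (\ref{flow}) reduces to
\begin{equation}
\psi''-\frac3z\psi'+(\partial_1^2+\partial_2^2)\psi=0 .
\label{wave}
\end{equation}

\begin{proposition}\label{pr2}
Let $L<\ell$. There are RSII branes, and also holographic branes, that are holomorphic and arbitrarily close to $(\eta,0)$ on $B_L$ but have no image at $x=0$.
\end{proposition}

\begin{proof}
Write $x_\perp^2=(x^1)^2+(x^2)^2$, so that $|x_\perp^2|\le|x|^2$ for complex $x$. The bulk-to-boundary propagator
\[
\psi=\frac{c\,z^4}{(z^2+x_\perp^2)^3}
\]
solves (\ref{wave}). Its data at $z=\ell$ are holomorphic in $B_\ell$ and tend to zero on $B_L$ with $c$. By uniqueness, applied on each interval $[z_*,\ell]$, a regular solution with these data would equal this one. But $\psi(z,0)=c/z^2$ is unbounded.

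For the opposite direction choose $L<z_*<\ell$ and take the AdS shock wave \cite{horowitz}
\[
\psi=\frac{c\,z\,e^{-2\Theta}}{\sinh\Theta},\qquad \cosh\Theta=\frac{z^2+z_*^2+x_\perp^2}{2zz_*}.
\]
It solves (\ref{wave}) because $\psi/z$ is a radial solution of $(\nabla^2-3)(\psi/z)=0$ on hyperbolic three-space. Its boundary data are $g_0=\eta$ and $g_4=2cz_*^3(z_*^2+x_\perp^2)^{-3}dv^2$, which are holomorphic in $B_{z_*}$. At $x=0$ the solution diverges as $z\to z_*<\ell$, and uniqueness again excludes an image.
\end{proof}

On real spacetime these data are small in any given $C^k$ norm when $c$ is small. Smallness in such a norm therefore cannot replace the analytic hypothesis.

\section{Cosmology at arbitrary density}

For an FRW brane the solution of (\ref{flow}) is $g=-n^2dt^2+a^2d\Omega_\kappa^2$, with \cite{ast}
\begin{equation}
a^2=a_0^2\left[\left(1-\frac{\cH_0^2z^2}{4}\right)^2+\frac{\mu z^4}{4a_0^4}\right],\qquad n=\frac{\dot a}{\dot a_0}.
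\label{frw}
\end{equation}
Here $\cH^2=H^2+\kappa/a^2$, with $H$ the Hubble rate of the slice, and $\mu$ is the black-hole mass parameter. By uniqueness, our map coincides with that of Ref.~\cite{bilic} wherever (\ref{frw}) is regular.

The spatial components $g_{ij}$ are quadratic in $z^2$. Furthermore $Q(P_0)_{ij}=0$, and $P_{ij}=\frac12\cH^2g_{ij}$ is the same on all slices. Equations (\ref{junction}) and (\ref{sigma0}) then show that the spatial components of (\ref{first1}) are exact and that $\Sigma_{0ij}=\Sigma_{ij}$. In terms of the densities,
\begin{equation}
\frac{a_0^2}{a_{\rm br}^2}=\frac{\cH_{\rm br}^2}{\cH_0^2}=1+\frac{\rho}{2\sigma_0}+\frac{\ell^2\cH_{\rm br}^2}{4},\qquad
\rho_0a_0^2=\rho\,a_{\rm br}^2 .
\label{frwmap}
\end{equation}
The first relation is the map of Ref.~\cite{bilic} at $z_{\rm br}=\ell$, since $(1+\rho/\sigma_0)^2=1+\ell^2\cH_{\rm br}^2-\mu\ell^4/a_{\rm br}^4$. The second holds for all $\kappa$ and $\mu$.

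Some restriction is unavoidable at high density. For $\mu=0$ the lapse is linear in $z^2$, and (\ref{junction}) gives
\[
\frac{n}{n_{\rm br}}=1-\left(1-\frac{z^2}{\ell^2}\right)\frac{2\rho+3p}{2\sigma_0}.
\]
If $2\rho+3p\ge2\sigma_0$ the lapse vanishes in the slab. The normal geodesics then form a caustic, and there is no regular solution. In the absence of caustics, however, the map is stable.

To state this, choose one brane as the initial one and a point $t=0$, $\vec x=0$ on the other. Let $\Delta$ be the closed triangle in the $(z,t)$ plane bounded by the initial brane and the two null rays $dt/dz=\pm1/n$ that leave this point.

\begin{theorem}\label{th2}
Let $\bar g$ be a solution (\ref{frw}) with $\kappa=0$, on either branch and at any density, such that $n$ and $a$ are positive and real-analytic near $\Delta$. There are a bounded complex neighbourhood $\Omega$ of the base of $\Delta$ in the initial brane and a number $\delta>0$ with the following property. Every brane whose metric and matter tensor are holomorphic in $\Omega$, and within $\delta$ of the FRW values there, has a unique image near the chosen point. The image tends to the FRW image as $\delta\to0$.
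\end{theorem}

\begin{proof}
We split the slab at a small $z_1>0$. On $[z_1,\ell]$ we use the fact that real characteristics consume little analyticity in $t$, an idea familiar from hyperbolic equations \cite{bony}. On $(0,z_1]$ we use Theorem~\ref{th1}.

\emph{The domain.} Let $\xi\in[0,\ell]$ be the distance in $z$ from the initial brane, and let $K$ be a Lipschitz constant of $1/n$ in $t$ on a complex neighbourhood of $\Delta$. For small $c_1>0$, the curves
\[
\frac{dt_\pm}{d\xi}=\mp\left(\frac1n+c_1\right),\qquad t_\pm(\ell)=\pm c_1,
\]
stay in that neighbourhood. Let $d\nu/d\xi=-K\nu-c$, where $\nu(0)\le c_1/4K$ is small and $0<c\le c_1/2$ is so small that $\nu(\ell)>0$. With $\vec y=\zeta\vec x$, where $\zeta$ is fixed below, put
\[
d=\min\left\{t_+-{\rm Re}\,t,\ \ {\rm Re}\,t-t_-,\ \ \nu-|{\rm Im}\,t|,\ \ c(2\ell-\xi)-|\vec y|\right\}.
\]
Along a complex curve with constant $\vec y$ and $dt/d\xi=0$ or $\pm1/n$, the function $d$ decreases at a rate of at least $c$ while it is positive. For the third entry this follows from $|{\rm Im}(1/n)|\le K|{\rm Im}\,t|$. When the first or second entry is the minimum, $|t-t_\pm|\le2\nu$, so the rate is at least $c_1-2K\nu\ge c$. The region $d>0$ contains a fixed ball about $t=0$, $\vec x=0$ for all $\xi$. None of these choices involves $z_1$.

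\emph{The interval $[z_1,\ell]$.} Write (\ref{flow}) as a first-order system for $U=(\chi,\chi',\dot\chi,\partial_i\chi)$, where $\chi=g-\bar g$. The terms of $4\delta P$ with two time derivatives are
\[
(ij):\ n^{-2}\left(\ddot\chi_{ij}-\tfrac13\delta_{ij}\ddot\chi_{kk}\right),\qquad
(tt):\ -\tfrac23a^{-2}\ddot\chi_{kk},\qquad (ti):\ 0 .
\]
For the traceless spatial part we use the variables $\chi'\pm\dot\chi/n$, which have speeds $\pm1/n$. The remaining linear couplings through $\partial_t$ form the chains
\[
\chi'_{kk}\to\dot\chi_{kk}\to\chi'_{tt}\to\dot\chi_{tt},\qquad \chi'_{ti}\to\dot\chi_{ti}.
\]
These contain no cycle, so constant rescalings of the components make their coefficients as small as we please. Every spatial derivative carries a factor $\zeta$, and $\bar g$ does not depend on $\vec x$. For any $\alpha>0$ we can thus choose the rescalings and then $\zeta$ so that
\[
\partial_\xi U-V\partial_tU=f,\qquad f=\mathcal A(U)\,\partial U+\mathcal B(U).
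\]
Here $\partial=(\partial_t,\partial_{\vec y})$, the matrix $V$ is diagonal with entries $0$ and $\pm1/n$, $|\mathcal A(0)|\le\alpha$ and $\mathcal B(0)=0$. The functions $\mathcal A$ and $\mathcal B$ are holomorphic, with a Lipschitz constant $K_1$ that may depend on $\alpha$ and $z_1$.

We regard $f$ as the unknown, with norm $\|f\|=\sup e^{-\beta\xi}d^{1/2}|f|$, and recover $U$ by integration along the characteristics. At a distance $\tau$ back along a characteristic, $d$ is at least $d+c\tau$. Together with Cauchy's estimate, this shows that the contribution of $f$ to $U$ obeys
\begin{align*}
|U|&\le e^{\beta\xi}\|f\|\int_0^\infty\frac{e^{-\beta\tau}d\tau}{(c\tau)^{1/2}}\le C\beta^{-1/2}e^{\beta\xi}\|f\|,\\
|\partial U|&\le Ce^{\beta\xi}\|f\|\int_0^\infty\frac{d\tau}{(d+c\tau)^{3/2}}\le Cd^{-1/2}e^{\beta\xi}\|f\|,
\end{align*}
with $C$ independent of $\alpha$ and $\beta$. Let the initial values be $O(\delta)$ on a slightly larger domain. On a ball of radius $O(\delta)$, the map $f\mapsto\mathcal A\,\partial U+\mathcal B$ then has Lipschitz constant $C(\alpha+K_1\beta^{-1/2})+O(\delta)$. We choose $\alpha$ small, then $\beta$ large, and finally $\delta$ small. The map is a contraction, and $U=O(\delta)$ throughout $d>0$. The differences between the last entries of $U$ and the actual derivatives of $\chi$ are independent of $\xi$, so they vanish and $g$ solves (\ref{flow}).

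\emph{The interval $(0,z_1]$.} Equation (\ref{flow}) does not contain $\ell$. The existence proof of Theorem~\ref{th1}, which used neither the constraints nor reality, therefore applies with $\ell$ replaced by $z_1$ and $L=2z_1$. Center the ball at any point of the complex domain, and make $\bar g$ equal to $\eta$ there by a linear change of coordinates. Since $\bar g$ is analytic and $\bar g'=O(z)$, the FRW data at either end have norm $O(z_1)$, uniformly in the center. We fix $z_1$, before choosing $\alpha$, so that this is below half the threshold of Theorem~\ref{th1} and the balls fit into the available domain. All data sufficiently close to the FRW data then cross this interval, with Lipschitz dependence, and the local solutions agree by uniqueness.

Composing the two steps in the appropriate order gives a regular solution. Proposition~\ref{pr1} and the uniqueness proved in Theorem~\ref{th1} complete the proof.
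\end{proof}

\section{Conclusions}

The correspondence between the RSII and holographic braneworlds does not rest on the FRW symmetry. It pairs the solutions of (\ref{rs}) with those of (\ref{hol}), including branes with structure and with gravitational waves in the bulk. At low energy the two branes carry the same geometry and the same matter, up to the corrections (\ref{first1}) and (\ref{first2}) and a remainder bounded by (\ref{series}). The correspondence can fail when the fields have structure below the AdS radius, or when the normal geodesics focus. At high density our result covers only a neighbourhood of the flat FRW solutions, and a criterion for large inhomogeneous data remains to be found.

\end{document}
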